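\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\LB}{\mathbf{L}}
\newcommand{\qd}{\mathbf{q}}
\newcommand{\td}{\mathbf{t}}
\newcommand{\ad}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\cab}{\mathrm{cab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tw}[1]{{}^{\pi}\!#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\tr}{tr}

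\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\title{Cables, colored torus links, and the colored full twist ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the triply-graded Khovanov--Rozansky homology of a link colored by
one-column Young diagrams is the space of invariants for an action of a product
of symmetric groups on the homology of its uncolored cable, and we extend this
to the link splitting deformation. It follows that every colored positive torus
link is parity. We then identify the deformed homology of every positive power of
the colored full twist, for any number of strands and in all Hochschild degrees,
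with a power of an explicit ideal. This proves three conjectures of
Hogancamp--Rose--Wedrich.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\LB$ be a framed, oriented link in which each component $c$ carries a color
$b(c)\geq 1$, standing for a column of that length. Singular Soergel bimodules
assign to $\LB$ a triply-graded homology $H_{\KR}(\LB)$ \cite{WW}. In \cite{HRW},
Hogancamp, Rose and Wedrich construct a deformation $\cY H_{\KR}(\LB)$ over a
polynomial ring in variables $v_{c,1},\dots,v_{c,b(c)}$. They compute its lowest
Hochschild degree for the Hopf link, where it is an ideal generated by Haiman
determinants \cite[Theorem 9.33]{HRW}, and they conjecture the answer for the full
twist on any number of strands. Their proof is an induction on colors, based on a
skein relation for two strands. Here we treat the general case by a transfer
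argument, which reduces questions about colored links to questions about their
cables.

\subsection{From cables to colors}

Write $\LB^{\cab}$ for the uncolored link obtained by replacing each component
$c$ with $b(c)$ parallel copies, and set $\Gamma=\prod_c\Sg_{b(c)}$.

\begin{thm}\label{thm:A}
A presentation of $\LB$ as a braid closure determines an action of $\Gamma$ on
$H_{\KR}(\LB^{\cab})$, and there is an isomorphism of triply-graded vector spaces
\[
H_{\KR}(\LB)\cong H_{\KR}(\LB^{\cab})^{\Gamma}.
\]
More generally, replace each component $c$ with parallel copies colored by the
parts of a composition of $b(c)$. The homology of the resulting colored link is the
space of invariants of the corresponding parabolic subgroup of $\Gamma$.
\end{thm}

For the deformed theory, this statement already fails for the unknot
\cite[Example 1.21]{HRW}. It becomes true after a change of scalars. If $\LB$ is the
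closure of a pure braid, the result reads
\begin{equation}\label{eq:deformedA}
\cY H_{\KR}(\LB)\cong
H\Big(\cY C_{\KR}(\LB^{\cab})\otimes_{\Q[x,y]}\Q[x,v]\Big)^{\Gamma},
\qquad y_j\mapsto\sum_{k=1}^{b(c)}x_j^{k-1}v_{c,k},
\end{equation}
where $c$ is the component whose cable contains the $j$-th strand. The version for
arbitrary braids is Theorem \ref{thm:cabling}.

\subsection{Colored torus links}

A link is called \emph{parity} if all $\td$-degrees occurring in its homology are
congruent modulo $2$. For a suitable framing, the cables of a positive torus link
are again positive torus links. Theorem \ref{thm:A} therefore yields the following,
which is \cite[Conjecture 8.4]{HRW}.

\begin{thm}\label{thm:B}
Every positive torus link, with arbitrary colors on its components, is parity.
\end{thm}

\subsection{The full twist ideals}

Fix $\bb=(b_1,\dots,b_m)$ with sum $N$, and divide $\X=\{x_1,\dots,x_N\}$ into
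consecutive blocks $\X_i$ of size $b_i$. Set
\begin{equation}\label{eq:rings}
R=\Q[\X],\qquad W=\Sg_{b_1}\times\dots\times\Sg_{b_m},\qquad A=R^W,\qquad
\ell=\sum_i\binom{b_i}{2},
\end{equation}
and let $\Delta_\bb=\prod_i\Delta(\X_i)$ be the product of the Vandermonde
determinants of the blocks. Up to shift, the deformed homology of the $\bb$-colored
unlink is the supercommutative algebra
\[
\cE_\bb=A[v_{i,k},\eta_{i,k}]_{1\leq i\leq m,\ 1\leq k\leq b_i}.
\]
Here $v_{i,k}$ is even of weight $\qd^{-2k}\td^2$, and $\eta_{i,k}$ is odd of weight
$\ad\qd^{-2k}$. We regard $R[y,\theta]=\Q[x_j,y_j,\theta_j]_{1\leq j\leq N}$, with
$\theta_j$ odd, as a subalgebra of $R[v,\eta]$ via
\begin{equation}\label{eq:interp}
y_j=\sum_{k=1}^{b_i}x_j^{k-1}v_{i,k},\qquad
\theta_j=\sum_{k=1}^{b_i}x_j^{k-1}\eta_{i,k}\qquad(x_j\in\X_i).
\end{equation}
The inclusion is $W$-equivariant if $W$ fixes $v$ and $\eta$. Hence
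$f/\Delta_\bb\in\cE_\bb$ whenever $f\in R[y,\theta]$ is antisymmetric for the diagonal
action of $\Sg_N$.

\begin{defi}
Let $\cI_\bb\subset\cE_\bb$ be the ideal generated by these quotients $f/\Delta_\bb$.
Its part in Hochschild degree zero is an ideal $I_\bb$ of $E_\bb=A[v]$, namely that
of \cite[Definition 8.11]{HRW}.
\end{defi}

\begin{exa}
For $\bb=(2,1)$, the antisymmetrizations of $x_2x_3^2$, $x_2y_3$ and $x_2\theta_3$
give, up to sign, the elements
\[
(x_3-x_1)(x_3-x_2),\qquad v_{2,1}-v_{1,1}-x_3v_{1,2},\qquad
\eta_{2,1}-\eta_{1,1}-x_3\eta_{1,2}
\]
of $\cI_{2,1}$. The first two are the generators of the Hopf link ideal in \cite{HRW}.
\end{exa}

Let $T(m,dm;\bb)$ be the closure of the $d$-th power of the $\bb$-colored full twist.

\begin{thm}\label{thm:C}
For all $\bb$ and all $d\geq1$, the splitting map embeds
$\cY H_{\KR}(T(m,dm;\bb))$ in $\cE_\bb$, up to an overall shift, and its image is
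$\cI_\bb^{\,d}$. The ideal $\cI_\bb^{\,d}$ is free over $\Q[v]$, and up to the same shift
\[
H_{\KR}(T(m,dm;\bb))\cong\cI_\bb^{\,d}/(v)\cI_\bb^{\,d}.
\]
\end{thm}

The Hopf link theorem of \cite{HRW} is the case $m=2$, $d=1$, in Hochschild degree
zero. Allowing any $m$ gives \cite[Conjectures 1.19 and 8.12]{HRW}, which are two
statements of the same conjecture. Allowing any $d$ shows that the map from the
colored full twist dg algebra to the Rees algebra $\bigoplus_d I_\bb^d$ is a
quasi-isomorphism, which is \cite[Conjecture 8.15]{HRW}. We also obtain a closed
formula.

\begin{cor}\label{cor:D}
Put $q_1=\qd^2$ and $q_2=\qd^{-2}\td^2$. Let $\nabla$ be the Bergeron--Garsia operator
with parameters $q_1,q_2$, and let
$\Phi_d[X]=\nabla^d h_N\big[X/((1-q_1)(1-q_2))\big]$. Up to shift, the lowest
Hochschild degree of $H_{\KR}(T(m,dm;\bb))$ has Poincar\'e series
\[
q_1^{-(d+1)\ell}\,\big\langle\Phi_d[(1-q_2)X],\ e_{b_1}\cdots e_{b_m}\big\rangle .
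\]
\end{cor}

\subsection{Relation to previous work}

The uncolored case of Theorem \ref{thm:B} is due to Elias, Hogancamp and Mellit
\cite{EH,HM}, and that of Theorem \ref{thm:C} to Gorsky and Hogancamp \cite{GH},
building on Haiman's work \cite{Hai1,Hai2}. We use both as input. In the colored
setting, parity was proved for Hopf links in \cite{HRW} and for positive torus knots
by Conners \cite{C1,C2}. His recursions also compute the positive torus links in which
at most one color exceeds $1$ \cite{C3}; see \cite{Xu} for closed formulas on two
strands. Conners compares colored homology with the homology of a cable into which a
projector has been inserted. Theorem \ref{thm:A} needs no projector, and this is what
lets us color all components at once.

The model for Theorem \ref{thm:A} is a result of Gorsky and Wedrich \cite{GW}. As
recalled in \cite[Theorem 1.20]{HRW}, they construct a symmetric group action on the
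homology of cables, and identify its invariants with colored homology in the
$\mathfrak{gl}_N$ case. An earlier action of this kind appears in \cite{GLW}. Our
action is built from the bicategorical traces of Ponto and Shulman \cite{PS}, whose use
in link homology goes back to \cite{BPW}; see also \cite{GHW}. We do not compare it
with the action in \cite{GW}. Natural maps that slide Soergel bimodules through cabled
crossings are constructed in \cite{LMRSW,SW}. The singular, curved version that we need
is proved below by Rouquier's method \cite{Rou}, in which a map between Rouquier
complexes is specified by its effect on cohomology.

Conjecture 1.22 of \cite{HRW} predicts a different cabling formula, involving a colimit
over framings. We do not prove that conjecture.

\subsection{Conventions}

We work over $\Q$ and use the gradings and normalizations of \cite{HRW}. Statement
numbers refer to the July 2021 version of that paper. Composition of bimodules is
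written $\star$, and $\sim$ denotes homotopy. For a function $f$, we write $f$ and $f'$
for its left and right actions on a bimodule.

\section{Categorical background}\label{s:background}

This section fixes notation for cables and curved complexes, and recalls the formal
properties of traces.

\subsection{Colored braids and their cables}

Let $\beta$ be a balanced $\bb$-colored braid on $m$ strands, whose closure with the
blackboard framing is $\LB$. Let $C(\beta)$ be its Rickard complex, an invertible complex
of $A$-bimodules. The blackboard cable $\beta^{\cab}$ has $N$ strands and closure
$\LB^{\cab}$. Its permutation $\pi\in\Sg_N$ permutes the blocks $\X_i$ and preserves the
order within each. In particular $\pi$ acts on $R$ and on $A$. The orbits of $\pi$ on the
set of blocks are the components of $\LB$, and we write $c(j)$ for the component
containing $x_j$.

We use the split and merge bimodules $S={}_RR_A$ and $M=\qd^{-\ell}\,{}_AR_R$, and the
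Soergel bimodules $B_s$ for the simple reflections $s\in W$.

\begin{defi}
Let $\cS$ be the smallest class of bimodules that contains $\one_R$, $\one_A$, $S$, $M$
and these $B_s$, and is closed under $\star$, $\qd$-shifts, finite direct sums and direct
summands.
\end{defi}

Every $Z\in\cS$ is an $(R_1,R_2)$-bimodule with $R_1,R_2\in\{R,A\}$. It is free of finite
rank on each side, and its left and right $A$-actions agree. Let $(R_i)_\pi$ be $R_i$ with
the right action twisted by $\pi$, and put
\[
\tw{Z}=(R_1)_\pi\star Z\star(R_2)_{\pi^{-1}}.
\]
Then $\tw{(Z\star Z')}=\tw{Z}\star\tw{Z'}$ and $\tw{B_s}\cong B_{\pi s\pi^{-1}}$. The action of
$\pi$ on $R$ gives canonical isomorphisms $\tw{S}\cong S$ and $\tw{M}\cong M$.

\subsection{Curved complexes}

We work with the power sum form of the curvature, as in \cite[\S5.5]{HRW}. Set
\[
P_c(z)=\sum_{k=1}^{b(c)}\frac{1}{k}v_{c,k}z^k,\qquad
\cP=\sum_{j=1}^NP_{c(j)}(x_j)\in A[v].
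\]
By a \emph{curved complex} $X$ we mean a bounded complex $\bar X$ of singular Soergel
$(R_1,R_2)$-bimodules, with a $\Q[v]$-linear bimodule endomorphism $\delta$ of $\bar X[v]$ of
weight $\td$. We require that $\delta^2=\cP-\cP'$ and that $\delta$ reduces modulo $v$ to the
differential of $\bar X$. Curved complexes are closed under $\star$. Each $Z\in\cS$ is a curved
complex with $\delta=0$. When $R_1=R_2$, the curvature acts by zero on Hochschild homology,
taken termwise, and we set
\[
\cH(X)=H\big(\HH_\bullet(\bar X)[v],\ \delta\big).
\]

We need two curved lifts.
\begin{enumerate}
\item By \cite[Lemmas 5.37 and 5.38]{HRW}, the complex $C(\beta)$ has a curved lift $G$, and
$\cH(G)$ is $\cY H_{\KR}(\LB)$ before normalization.
\item Let $\gamma$ be an uncolored braid with permutation $\pi$. Its Rouquier complex $C(\gamma)$
has a $y$-ification with curvature $\sum_j(x_{\pi(j)}-x_j')y_j$ \cite{GH}. The substitution
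\begin{equation}\label{eq:subst}
y_j\mapsto\frac{P_{c(j)}(x_{\pi(j)})-P_{c(j)}(x'_j)}{x_{\pi(j)}-x'_j}
\end{equation}
turns this into a curved complex $\tilde C(\gamma)$ in our sense. If $\pi=1$, then on Hochschild
homology \eqref{eq:subst} becomes the first formula of \eqref{eq:interp}.
\end{enumerate}

\begin{lem}\label{lem:lift}
Let $X,Y$ be curved complexes such that $\Hom(\bar X,\bar Y)$ has cohomology only in
$\td$-degree zero. Then reduction modulo $v$ is an isomorphism
$H^0\Hom(X,Y)\to H^0\Hom(\bar X,\bar Y)$.
\end{lem}

\begin{proof}
Filter the kernel of the reduction map by degree in $v$. The filtration is finite in each
$\td$-degree, since the complexes are bounded. Its $n$-th graded piece, for $n\geq1$, has
cohomology only in $\td$-degree $2n$. The kernel therefore has no cohomology in degrees $0$
and $1$.
\end{proof}

\subsection{Traces}

Let $Z\in\cS$ be an $(R_1,R_2)$-bimodule, with dual $Z^\vee=\Hom_{R_2}(Z,R_2)$. Let $X$ and $Y$
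be singular Soergel bimodules over $R_1$ and over $R_2$. The \emph{trace} of a map
$\varphi\colon X\star Z\to Z\star Y$ is the composite
\begin{multline*}
\tr(\varphi)\colon\HH_\bullet(X)\xrightarrow{\mathrm{coev}}\HH_\bullet(X\star Z\star Z^\vee)
\xrightarrow{\varphi}\HH_\bullet(Z\star Y\star Z^\vee)\\
\cong\HH_\bullet(Y\star Z^\vee\star Z)\xrightarrow{\mathrm{ev}}\HH_\bullet(Y).
\end{multline*}
The middle isomorphism is the cyclic symmetry of Hochschild homology, which applies because the
bimodules are projective on both sides. The trace is linear in $\varphi$ and has the same
degree as $\varphi$. It obeys the following rules \cite[\S7]{PS}.
\begin{itemize}
\item[(T1)] $\tr\big((Z\star g)\circ\varphi\circ(f\star Z)\big)=g_*\circ\tr(\varphi)\circ f_*$.
\item[(T2)] If $\varphi\colon X\star Z\to Z'\star Y$ and $u\colon Z'\to Z$, then
$\tr\big((u\star Y)\circ\varphi\big)=\tr\big(\varphi\circ(X\star u)\big)$.
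\item[(T3)] If $\varphi\colon X\star Z\to Z\star Y$ and $\varphi'\colon Y\star Z'\to Z'\star Y'$, then
$\tr\big((Z\star\varphi')\circ(\varphi\star Z')\big)=\tr(\varphi')\circ\tr(\varphi)$.
For $Z=\one$ we have $\tr(\varphi)=\varphi_*$.
\end{itemize}

If $X$ and $Y$ are curved complexes, we apply $\tr$ to each component of $\varphi$, and extend
$\Q[v]$-linearly. By (T1), this commutes with the differentials. A closed morphism $\varphi$
thus gives a map $\tr(\varphi)\colon\cH(X)\to\cH(Y)$ that depends only on its homotopy class,
and (T1)--(T3) continue to hold.

\section{The cabling theorem}\label{s:cabling}

Here we construct the action of $\Gamma$ and compute its invariants. All arguments in this
section apply equally to the undeformed theory, by omitting the variables $v$.

\subsection{Sliding bimodules along the cable}

With a view to \S\ref{s:FT}, we allow extra twisting in the cable. Fix $e\geq0$ and set
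\[
\gamma=\beta^{\cab}\cdot(\FT_{b_1}\boxtimes\dots\boxtimes\FT_{b_m})^e,\qquad
F_R=\tilde C(\gamma),\qquad F_A=\qd^{2e\ell}G.
\]
We abbreviate $F_{R_i}$ to $F_i$.

By the fork-slide and twist-zipper relations \cite[Proposition 3.26]{HRW}, a split or merge
passes through a cabled crossing, and absorbs a positive crossing of its own legs at the cost
of a shift. Applying these relations to all the blocks, or to two adjacent strands of one
block, gives
\begin{equation}\label{eq:fork}
\bar F_R\star S\simeq S\star\bar F_A,\qquad
\bar F_A\star M\simeq M\star\bar F_R,\qquad
\bar F_R\star B_s\simeq B_{\pi s\pi^{-1}}\star\bar F_R.
\end{equation}
We now make these equivalences canonical.

The Rouquier complex of a crossing has cohomology only in degree zero, where it is a shifted
permutation bimodule. By the K\"unneth formula, $\bar F_R$ also has cohomology only in degree
zero, and $H^0(\bar F_R)\cong\qd^\kappa R_\pi$ for some $\kappa$. The first equivalence in
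\eqref{eq:fork} then gives $R\otimes_AH^*(\bar F_A)\cong\qd^\kappa R_\pi$ as $(R,A)$-bimodules.
Since $R$ is free over $A$, the cohomology of $\bar F_A$ lies in degree zero and is isomorphic
to $\qd^\kappa A_\pi$. Fix these two isomorphisms. For each $Z\in\cS$ they give an isomorphism
\[
\iota_Z\colon H^0(\bar F_1\star Z)=\qd^\kappa(R_1)_\pi\star Z\ \cong\
\qd^\kappa\,\tw{Z}\star(R_2)_\pi=H^0(\tw{Z}\star\bar F_2),
\]
which is natural in $Z$ and compatible with $\star$.

\begin{prop}\label{prop:slide}
For each $Z\in\cS$ there is a closed degree-zero morphism
$c_Z\colon F_1\star Z\to\tw{Z}\star F_2$ with $H^0(\bar c_Z)=\iota_Z$. It is unique up to
homotopy and is a homotopy equivalence. Moreover,
\[
c_{Z'}\circ(F_1\star u)\sim(\tw{u}\star F_2)\circ c_Z,\qquad
c_{Z\star Z''}\sim(\tw{Z}\star c_{Z''})\circ(c_Z\star Z'')
\]
for every homogeneous map $u\colon Z\to Z'$ and every $Z''\in\cS$ composable with $Z$.
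\end{prop}

\begin{proof}
Let each of $X$ and $X'$ be a curved complex of the form $F_1\star Z$ or $\tw{Z}\star F_2$, for
possibly different $Z\in\cS$. We claim that
\begin{equation}\label{eq:ff}
H^0\Hom(X,X')\longrightarrow\Hom\big(H^0(\bar X),H^0(\bar X')\big)
\end{equation}
is bijective. By Lemma \ref{lem:lift}, it is enough to show that $\Hom(\bar X,\bar X')$ has
cohomology only in degree zero, and that this cohomology maps isomorphically to the right-hand
side of \eqref{eq:ff}.

This property is homotopy invariant and passes to direct summands. We may therefore assume that
the bimodules involved are built from the generators of $\cS$ without taking summands. By
\eqref{eq:fork}, we may then take $\bar X=\bar F_1\star Z$ and $\bar X'=\bar F_1\star Z'$. As
$\bar F_1$ is invertible, the map
\[
\Hom(Z,Z')\to\Hom(\bar F_1\star Z,\ \bar F_1\star Z')
\]
is a quasi-isomorphism. Following it by $H^0$ gives $u\mapsto(R_1)_\pi\star u$, which is a
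bijection. This proves the claim.

Define $c_Z$ to be the preimage of $\iota_Z$ under \eqref{eq:ff}. The preimage of $\iota_Z^{-1}$
is a homotopy inverse. The two identities hold after applying $H^0$, so they hold up to
homotopy.
\end{proof}

\subsection{The symmetric group action}

\begin{defi}
For $Z\in\cS$ and a bimodule map $\phi\colon\tw{Z}\to Z$, set
\[
T(Z,\phi)=\tr\big((\phi\star F_2)\circ c_Z\big)\colon\ \cH(F_1)\to\cH(F_2).
\]
\end{defi}

\begin{lem}\label{lem:T}
The maps $T(Z,\phi)$ have the following properties.
\begin{enumerate}
\item $T(\one,\id)=\id$ and $T(Z\star Z',\phi\star\phi')=T(Z',\phi')\circ T(Z,\phi)$.
\item $T(Z,\phi)$ is unchanged by isomorphisms of the pair $(Z,\phi)$ and by grading shifts.
\item If $Z=\bigoplus_\mu Z_\mu$, and $\phi_\mu\colon\tw{Z_\mu}\to Z_\mu$ are the diagonal
components of $\phi$, then $T(Z,\phi)=\sum_\mu T(Z_\mu,\phi_\mu)$.
\end{enumerate}
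\end{lem}

\begin{proof}
Part (1) follows from (T3) and the second identity of Proposition \ref{prop:slide}. By (T2) and
the first identity,
\[
T(Z,u\circ\psi)=T(Z',\psi\circ\tw{u})
\]
for all homogeneous $\psi\colon\tw{Z}\to Z'$ and $u\colon Z'\to Z$. Taking $u$ to be an isomorphism,
of any degree, gives (2). For (3), write $\phi=\sum_\mu i_\mu p_\mu\phi$ using the inclusions and
projections, and take $u=i_\mu$ in each term.
\end{proof}

Let $c$ be a component of $\LB$, and let $Y$ be a Soergel bimodule on $b(c)$ strands. Define
$Y^{(c)}\in\cS$ to be the external tensor product that has a copy of $Y$ on every block belonging
to $c$, and the identity bimodule on the other blocks. Permuting the tensor factors gives an
isomorphism $\phi_Y\colon\tw{Y^{(c)}}\to Y^{(c)}$. Put
\[
T_c(Y)=T(Y^{(c)},\phi_Y)\colon\ \cH(F_R)\to\cH(F_R).
\]

\begin{prop}\label{prop:action}
There is a unique grading-preserving, $\Q[v]$-linear action of $\Gamma$ on $\cH(F_R)$ in which each
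simple reflection $s\in\Sg_{b(c)}$ acts by $T_c(B_s)-\id$. If $B_{w_0}$ is the indecomposable
Soergel bimodule of the longest element of $\Sg_{b(c)}$, then
$T_c(B_{w_0})=\sum_{w\in\Sg_{b(c)}}w$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:T}(1,2), the operator $T_c(Y)$ depends only on $Y$ up to isomorphism and shift.
It also satisfies $T_c(\one)=\id$ and $T_c(Y\star Y')=T_c(Y')T_c(Y)$, and operators belonging to
different components commute.

Next, $(Y\oplus Y')^{(c)}$ is a direct sum over all ways of labeling the blocks of $c$ by $Y$ or
$Y'$. The map $\phi_{Y\oplus Y'}$ permutes the summands by rotating the labelings. Since $\pi$ is
transitive on the blocks of $c$, only the two constant labelings are fixed. Lemma \ref{lem:T}(3)
now gives
\[
T_c(Y\oplus Y')=T_c(Y)+T_c(Y').
\]

Thus $T_c$ is an anti-homomorphism on the split Grothendieck ring of Soergel bimodules, specialized
at $\qd=1$. By Soergel's categorification theorem \cite{Soe}, this ring is $\Z[\Sg_{b(c)}]$, with
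$[B_s]=1+s$ and $[B_{w_0}]=\sum_ww$. Composing with $w\mapsto w^{-1}$, which fixes these elements,
gives the action.
\end{proof}

\subsection{The invariants}

Using the canonical isomorphisms $\tw{S}\cong S$ and $\tw{M}\cong M$, we obtain degree-zero maps
\[
T(S)\colon\cH(F_R)\to\cH(F_A),\qquad T(M)\colon\cH(F_A)\to\cH(F_R).
\]

\begin{thm}\label{thm:cabling}
We have
\[
T(M)\circ T(S)=\sum_{w\in\Gamma}w,\qquad T(S)\circ T(M)=|\Gamma|\cdot\id.
\]
Consequently $T(S)$ is surjective, and $T(M)$ is an isomorphism of triply-graded $\Q[v]$-modules
from $\cH(F_A)$ onto $\cH(F_R)^\Gamma$.
\end{thm}

\begin{proof}
Up to shift, $S\star M=R\otimes_AR$ is the external tensor product of the bimodules $B_{w_0}$ over
all blocks. It is therefore the composite of the $B_{w_0}^{(c)}$ over all components $c$. Under this
identification both isomorphisms $\tw{(S\star M)}\to S\star M$ are given by $\pi\otimes\pi$. The first
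formula follows from Lemma \ref{lem:T}(1) and Proposition \ref{prop:action}.

Up to shift, $M\star S$ is $R$, regarded as an $A$-bimodule. For each component $c$, choose a
homogeneous basis for the polynomials in $b(c)$ variables over the symmetric polynomials. It has
$b(c)!$ elements. Using this same basis on every block of $c$, and taking products over the blocks,
we get an $A$-basis $\{\mu\}$ of $R$ that is permuted by $\pi$. Thus $M\star S=\bigoplus_\mu A\mu$ is a
sum of shifted copies of $\one_A$. The diagonal component of the canonical isomorphism is the identity
if $\pi(\mu)=\mu$, and zero otherwise. There are $\prod_cb(c)!=|\Gamma|$ fixed basis elements, so Lemma
\ref{lem:T} gives the second formula.

It follows that $T(S)$ is surjective and $T(M)$ is injective. Hence $T(M)$ has the same image as
$T(M)\circ T(S)$, namely $\cH(F_R)^\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and \eqref{eq:deformedA}]
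Take $e=0$. The normalizing shift in \cite[Definition 5.16]{HRW} depends on three numbers: the colored
writhe, the sum of the colors of the strands, and the sum of the colors of the components. These are the
same for $\beta$ and $\beta^{\cab}$. So the undeformed form of Theorem \ref{thm:cabling} is the first
assertion of Theorem \ref{thm:A}. For pure $\beta$, the deformed form is \eqref{eq:deformedA}, by
\eqref{eq:subst}.

A partial cable of $\beta$ has the same full cable $\beta^{\cab}$. Its group is a parabolic subgroup of
$\Gamma$. The simple reflections in that subgroup act by the same operators as before, because
$B_s^{(c)}$, $\phi_{B_s}$ and the condition defining $c_Z$ are unchanged. Applying the first assertion to
the partial cable gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write the link as $T(rp,rq)$ with $p,q\geq1$ coprime. It consists of $r$ parallel curves on a standard
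torus. A change of framing only shifts $H_{\KR}$ \cite[Theorem 5.19]{HRW}, so we may use the framing given
by the torus. Then $\LB^{\cab}=T(np,nq)$, where $n$ is the sum of the colors. This link is parity by
\cite[Corollary 1.4]{HM}. By Theorem \ref{thm:A}, $H_{\KR}(\LB)$ is a graded subspace of its homology.
\end{proof}

\section{Colored full twists}\label{s:FT}

We now prove Theorem \ref{thm:C}. The method is to compare the colored and uncolored splitting maps
through the surjection $T(S)$.

\subsection{Splitting maps}

Let $\beta$ be the $d$-th power of the $\bb$-colored full twist, and take $e=d$. Then $\pi=1$, the components
are indexed by $1\leq i\leq m$, and $\gamma=\FT_N^d$. Abbreviate $F=F_R$.

\begin{conv}
Put $u_{i,k}=\frac1kp_k(\X_i)$, so that $A=\Q[u]$. The Hochschild cohomology rings of $R$ and $A$ are the
rings of polyvector fields $R[\theta]$ and $A[\eta]$, where $\theta_j=\partial/\partial x_j$ and
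$\eta_{i,k}=\partial/\partial u_{i,k}$. The second formula in \eqref{eq:interp} is the chain rule. Choose the
signs of the volume forms so that $du=\Delta_\bb\,dx$. Cap product with $dx$ or $du$ identifies $\HH^i$ with a
shift of $\HH_{N-i}$, naturally in the bimodule. In this section we use these identifications to regrade
$\cH$ by Hochschild \emph{co}homology. Thus
\[
\cH(\one_R)=R[v,\theta],\qquad\cH(\one_A)=\cE_\bb,
\]
and the part of $\cH(X)$ in Hochschild degree zero is the homology of $\Hom(\one,X)$.
\end{conv}

The splitting maps of \cite{HRW} are defined for the curvature $\sum h_k(\X_i-\X_i')v_{i,k}$. This is carried
to ours by an invertible change of the variables $v$ that is the identity modulo the elements $f-f'$, $f\in A$
\cite[Lemma 5.34 and Remark 5.35]{HRW}. Such elements act by zero on Hochschild cohomology, and
null-homotopically on $G$ \cite[Remark 4.11]{HRW}. We may therefore transport these maps to our setting without
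changing their effect on homology. Only the following property of them will be used.

\begin{defi}
A closed degree-zero morphism $\Sigma\colon G\to\one_A$ is \emph{admissible} if there are a homogeneous closed
morphism $\psi\colon\one_A\to G$ and a homogeneous $D\in E_\bb$ such that
\[
\psi\circ\Sigma\sim D\cdot\id_G\qquad\text{and}\qquad D|_{x=0}\neq0 .
\]
\end{defi}

\begin{lem}
The $d$-th power of the splitting map of \cite[Remark 7.5]{HRW} is admissible.
\end{lem}

\begin{proof}
This map is a composite of positive-to-negative crossing changes. By \cite[Lemma 10.1 and Proposition
10.5]{HRW}, each crossing change has a reverse, and the composite of the two is homotopic to multiplication by a
polynomial, called the transparifer of the two strands. Up to homotopy, these polynomials can be moved to the
left boundary, as in the proof of \cite[Proposition 10.6]{HRW}. Take $D$ to be their product.

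The transparifer of strands $i$ and $i'$ has weight $\qd^{-2b}\td^{2b}$, where $b=\min(b_i,b_{i'})$. At $x=0$ it
can therefore involve only $v_{i,1}$ and $v_{i',1}$, and it equals $\pm(v_{i,1}-v_{i',1})^b$ by
\cite[Example 10.3]{HRW}.
\end{proof}

The next lemma is the mechanism behind \cite[Corollary 8.6]{HRW}.

\begin{lem}\label{lem:regular}
Let $U$ be a graded $E_\bb$-module that is free over $\Q[v]$, with $U/(v)U$ bounded below in $\qd$-degree. If
$D\in E_\bb$ is homogeneous and $D|_{x=0}\neq0$, then $D$ acts injectively on $U$.
\end{lem}

\begin{proof}
The $(v)$-adic filtration of $U$ is separated, with associated graded module $(U/(v)U)\otimes\Q[v]$. Being
homogeneous in $\td$, the element $D$ is homogeneous in $v$. It acts on the associated graded module as
$1\otimes D|_{x=0}$, plus terms that raise the $\qd$-degree of the first factor. Looking at the lowest such
degree in a nonzero element shows that this action is injective.
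\end{proof}

\subsection{The homology of the cable}

Let $\cJ\subset R[y,\theta]$ be the ideal generated by the $\Sg_N$-antisymmetric polynomials, and let
$J\subset R[y]$ be its part in Hochschild degree zero. We quote the uncolored result; see also
\cite[\S5]{BGHW}.

\begin{thm}[Gorsky--Hogancamp \cite{GH}]\label{thm:GH}
The $y$-ified homology of $\FT_N^d$ is free over $\Q[y]$. The degree-zero splitting map $\Psi$ from the
$y$-ification of $\FT_N^d$ to $\one_R$ identifies it with $\cJ^d$.
\end{thm}

The substitution \eqref{eq:subst} turns $\Psi$ into a closed degree-zero morphism
$\tilde\Psi\colon F\to\one_R$.

\begin{lem}\label{lem:cable}
The module $\cH(F)$ is free over $\Q[v]$ and isomorphic to $\cJ^d\otimes_{R[y]}R[v]$. The map
$\tilde\Psi_*\colon\cH(F)\to R[v,\theta]$ has image $R[v,\theta]\cdot\cJ^d$.
\end{lem}

\begin{proof}
Let $C=\HH^\bullet(C(\FT_N^d))$, whose homology lies in even $\td$-degrees \cite{HM}. The $y$-ified homology and
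$\cH(F)$ are computed by deformations $C[y]$ and $C[v]$ of $C$. By evenness, the spectral sequences of the
$(y)$-adic and $(v)$-adic filtrations degenerate. So the two homologies are free over $\Q[y]$ and $\Q[v]$
respectively, and both reduce to $H(C)$.

The substitution is a chain map $C[y]\to C[v]$ that lifts $\id_C$. It therefore induces a map
\[
\cJ^d\otimes_{R[y]}R[v]\to\cH(F)
\]
that is an isomorphism modulo $v$. Both sides are bounded below in $\td$-degree, and the target is free. By
Nakayama's lemma the map is an isomorphism. It intertwines $\Psi_*$ with $\tilde\Psi_*$, which gives the last
statement.
\end{proof}

\subsection{The transfer for the unlink}

For $f\in R[v,\eta]$, define
\[
\partial_\bb(f)=\frac{1}{\Delta_\bb}\sum_{w\in W}\sgn(w)\,w(f)\in\cE_\bb .
\]
This operator is $\cE_\bb$-linear, and it extends to functions with denominators in $E_\bb$. On $R[v]$ it is the
trace of the Frobenius extension $E_\bb\subset R[v]$ \cite[Example 3.16]{HRW}.

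\begin{lem}\label{lem:unlink}
The trace of $\id_S\colon\one_R\star S\to S\star\one_A$ is the map
$\partial_\bb\colon R[v,\theta]\to\cE_\bb$, and this map is surjective.
\end{lem}

\begin{proof}
The Hochschild homologies of $R$ and $A$ are the modules of differential forms $\Omega_R$ and $\Omega_A$. The
trace of the identity of the bimodule attached to a ring homomorphism is the induced map on Hochschild
homology. In particular, $\tr(\id_M)$ is the pullback $\Omega_A\to\Omega_R$. It is injective, and we treat it as
an inclusion.

By (T3), $\tr(\id_M)\circ\tr(\id_S)=\tr(\id_{R\otimes_AR})$. After inverting $\Delta_\bb^2$, the bimodule
$R\otimes_AR$ splits as $\bigoplus_{w\in W}R_w$, so this trace becomes $\sum_ww$. Hochschild homology commutes
with this localization, and $\Omega_R$ is torsion-free. Hence $\tr(\id_S)(\omega)=\sum_ww(\omega)$ for all
$\omega\in\Omega_R$. This map is multiplication by $|W|$ on $\Omega_A$, so it is surjective. Finally, for a
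polyvector field $f$,
\[
\sum_ww(f\cap dx)=\Big(\sum_w\sgn(w)w(f)\Big)\cap dx=\partial_\bb(f)\cap du. \qedhere
\]
\end{proof}

\subsection{The image of the splitting map}

Let $\tau=T(S)\colon\cH(F)\to\cH(G)$, ignoring the shift between $F_A$ and $G$. This map is surjective by
Theorem \ref{thm:cabling}. It preserves Hochschild degree, and it is $E_\bb$-linear by (T1).

We will use the two elements
\[
D_x=\Delta(\X)/\Delta_\bb,\qquad D_y=\Delta(\Y)/\Delta_\bb
\]
of $I_\bb$, where $\Delta(\X)$ and $\Delta(\Y)$ are the Vandermonde determinants in all $N$ variables $x_j$ and
$y_j$. From \eqref{eq:interp},
\begin{equation}\label{eq:Dy}
D_y|_{x=0}=\pm\prod_{i:\,b_i\geq2}v_{i,2}^{\binom{b_i}{2}}\ \prod_{i<i'}(v_{i,1}-v_{i',1})^{b_ib_{i'}}\neq0 .
\end{equation}
Every irreducible factor of $D_x$ vanishes at $x=0$. Hence $D_x$ and $D_y$ are coprime in $R[v]$.

\begin{prop}\label{prop:compare}
If $\Sigma$ is admissible, then there is a scalar $\lambda\in\Q^\times$ such that
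\[
\Sigma_*\tau(z)=\lambda\,\partial_\bb\big(\Delta_\bb^{-d}\,\tilde\Psi_*z\big)
\qquad\text{for all }z\in\cH(F).
\]
\end{prop}

\begin{proof}
Regard $c_S$ as a homotopy equivalence $F\star S\to S\star G$ of weight $\qd^{-2d\ell}$. Choose $\psi$ and $D$ as in
the definition of admissibility. The composite
\[
(\tilde\Psi\star S)\circ c_S^{-1}\circ(S\star\psi)
\]
is an endomorphism of the curved complex $S$. It is therefore left multiplication by a homogeneous element
$h\in R[v]$. Left multiplications commute with all bimodule maps, and $\psi\circ\Sigma\sim D\cdot\id$. It follows
that
\[
h\cdot(S\star\Sigma)\circ c_S\ \sim\ D\cdot(\tilde\Psi\star S)
\]
as morphisms $F\star S\to S\star\one_A$. Taking traces, and using (T1) and Lemma \ref{lem:unlink}, we get
\begin{equation}\label{eq:key}
\Sigma_*\tau(hz)=\partial_\bb\big(D\,\tilde\Psi_*z\big)\qquad\text{for all }z\in\cH(F).
\end{equation}

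By Lemma \ref{lem:cable}, the image of $\tilde\Psi_*$ contains all multiples of $\Delta(\X)^d$. Since the Frobenius
trace is non-degenerate, the right-hand side of \eqref{eq:key} is not identically zero. Thus $h\neq0$.

Put $h^*=\prod_{w\in W,\,w\neq1}w(h)$, so that $hh^*$ is a nonzero element of $E_\bb$. Replace $z$ by $h^*z$ in
\eqref{eq:key} and divide by $hh^*$. This gives
\begin{equation}\label{eq:key2}
\Sigma_*\tau(z)=\partial_\bb\big(g\,\tilde\Psi_*z\big),\qquad g=D/h.
\end{equation}
The rational function $g$ is nonzero and homogeneous of weight $\qd^{-2d\ell}$.

It remains to determine $g$. Let $f$ be $\Delta(\X)^d$ or $\Delta(\Y)^d$; both lie in $J^d$. By \eqref{eq:key2} and
Lemma \ref{lem:cable}, we have $\partial_\bb(gfr)\in E_\bb$ for every $r\in R[v]$. Expanding $gf$ in a basis of $R$
over $A$, with the help of the dual basis, shows that $gf\in R[v]$. In other words,
\[
g\Delta_\bb^d\cdot D_x^d\in R[v]\qquad\text{and}\qquad g\Delta_\bb^d\cdot D_y^d\in R[v].
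\]
Since $D_x$ and $D_y$ are coprime, $g\Delta_\bb^d$ lies in $R[v]$. It has degree zero in both $\qd$ and $\td$, so it
is a nonzero scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We prove the statement for every admissible $\Sigma$. By Theorem \ref{thm:B} and \cite[Theorem 5.51]{HRW}, the
module $\cH(G)$ is free over $\Q[v]$, and its quotient by $(v)$ is the undeformed homology. Since
$\psi_*\Sigma_*=D$, Lemma \ref{lem:regular} shows that $\Sigma_*$ is injective.

As $\tau$ is surjective, Proposition \ref{prop:compare} and Lemma \ref{lem:cable} give
\[
\operatorname{im}\Sigma_*=\partial_\bb\big(\Delta_\bb^{-d}\,R[v,\theta]\cdot\cJ^d\big).
\]
The ideal $R[v,\theta]\cdot\cJ^d$ is spanned by the products $f_1\cdots f_d\,r$, where the $f_i\in R[y,\theta]$ are
$\Sg_N$-antisymmetric and $r\in R[v,\theta]$. Each $f_i/\Delta_\bb$ lies in $\cE_\bb$, so
\[
\partial_\bb\big(\Delta_\bb^{-d}f_1\cdots f_d\,r\big)
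=\frac{f_1}{\Delta_\bb}\cdots\frac{f_d}{\Delta_\bb}\cdot\partial_\bb(r).
\]
By Lemma \ref{lem:unlink}, $\partial_\bb(r)$ ranges over all of $\cE_\bb$. Therefore
$\operatorname{im}\Sigma_*=\cI_\bb^{\,d}$. The remaining assertions follow from the freeness of $\cH(G)$.
\end{proof}

\subsection{Poincar\'e series}

\begin{proof}[Proof of Corollary \ref{cor:D}]
By Theorem \ref{thm:C}, we must find the Hilbert series of $I_\bb^d/(v)I_\bb^d$. Let $W$ act on
$U=J^d\otimes_{R[y]}R[v]$ by permuting the variables in both factors. Let $U^\chi$ be the isotypic component of
$\chi=\sgn^{d+1}$. It is spanned over $E_\bb$ by the elements $f_1\cdots f_d\otimes\Delta_\bb$, with each
$f_i\in R[y]$ antisymmetric for $\Sg_N$. Multiplying the two factors and dividing by $\Delta_\bb^{d+1}$ therefore
gives a surjection
\[
\mu\colon U^\chi\to I_\bb^d .
\]

We show that $\mu$ is injective. With $f_0=\Delta(\Y)$, we have
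\[
D_y\,(f_1\cdots f_d\otimes\Delta_\bb)=f_1\cdots f_d\otimes f_0
=f_0f_1\cdots f_{d-1}\otimes f_d
=\frac{f_d}{\Delta_\bb}\,(f_0f_1\cdots f_{d-1}\otimes\Delta_\bb).
\]
Iterating gives $D_y^d\,z=\mu(z)\,(f_0^d\otimes\Delta_\bb)$ for all $z\in U^\chi$. By \eqref{eq:Dy} and Lemmas
\ref{lem:regular} and \ref{lem:cable}, $D_y$ acts injectively on $U$. So $\mu$ is an isomorphism. Reducing modulo $v$,
we find that
\[
I_\bb^d/(v)I_\bb^d\ \cong\ q_1^{-(d+1)\ell}\,\big(J^d/(y)J^d\big)^{\chi}.
\]

By Haiman's theorems \cite{Hai1,Hai2}, $J^d\otimes\sgn^d$ is the space of sections of the Procesi bundle twisted by
$\mathcal{O}(d)$. This bundle has no higher cohomology, and the Frobenius series of its sections is $\Phi_d[X]$. Since
$J^d$ is free over $\Q[y]$, the Koszul resolution shows that $(J^d/(y)J^d)\otimes\sgn^d$ has Frobenius series
$\Phi_d[(1-q_2)X]$. Pairing with $e_{b_1}\cdots e_{b_m}$ extracts the sign-isotypic component for $W$, which completes
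the proof.
\end{proof}

\end{document}
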